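\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Laur}{\FF_2[\theta^{-1},\theta]}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\CKh}{\mathit{CKh}}
\newcommand{\AKh}{\mathit{AKh}}
\newcommand{\ACKh}{\mathit{ACKh}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\lk}{lk}

\begin{document}

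\title[Chain-level localization for strongly invertible knots]{A chain-level proof of localization for the Khovanov homology of strongly invertible knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipshitz and Sarkar used the Khovanov stable homotopy type to obtain a spectral sequence from the Khovanov homology of a strongly invertible knot to the annular Khovanov homology of its pair of quotients. We give a short, self-contained proof of their theorem that uses no homotopy theory. The argument also applies to $2$-periodic links.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{strong inversion} of a knot $K\subset\RR^3$ is a half-turn $\tau$ that preserves $K$ and whose axis meets $K$ twice. Looking down the axis, after a small symmetric perturbation, one sees a rotationally symmetric diagram with a crossing at its center. Such a diagram is called \emph{intravergent}. We fix one, and call it $K$ as well. The two resolutions of the central crossing descend to diagrams $\ol K_0$ and $\ol K_1$ in the punctured plane, which represent the same knot $\ol K$ once the puncture is filled in. Their annular Khovanov complexes are related by an \emph{axis-moving map} $f^+$, recalled in Section~\ref{sec:conventions}. We write $\ACKh(\ol K_1,\ol K_0)$ for the mapping cone of $f^+$, and $\AKh(\ol K_1,\ol K_0)$ for its homology. All Khovanov complexes in this paper have coefficients in $\FF_2$.

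Our purpose is to give an elementary proof of the following result of Lipshitz and Sarkar~\cite[Theorem~1.1]{LS-invert}.

\begin{theorem}\label{thm:main}
Let $K$ be a strongly invertible knot with annular quotients $\ol K_0$ and $\ol K_1$, and let $N_-$ and $\ol N_-$ count the negative crossings of $K$ and $\ol K$. There is a spectral sequence such that:
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item\label{item:e1} $E^1=\Kh(K)\otimes\Laur$ and $d^1=\theta(\Id+\tau_*)$, where $\tau_*$ is the map induced by the strong inversion.
\item\label{item:gr} Each $d^r$ preserves the quantum grading and raises the power of $\theta$ by $r$.
\item\label{item:limit} The limit is $\AKh(\ol K_1,\ol K_0)\otimes\Laur$. More precisely, the part in quantum grading $j$ converges to
\[
\bigoplus_{\substack{\ol\imath,\ol\jmath,k\in\ZZ\\ 2\ol\jmath+k=j-1+3N_--6\ol N_-}}\hspace{-1.5em}
H_*\Cone\bigl(\AKh_{\ol\imath,\ol\jmath,k-1}(\ol K_1)\xrightarrow{f^+}\AKh_{\ol\imath,\ol\jmath,k}(\ol K_0)\bigr)\otimes\Laur.
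\]
\end{enumerate}
\end{theorem}

The original proof follows the treatment of periodic links by Stoffregen--Zhang~\cite{SZ}; see also Borodzik--Politarczyk--Silvero~\cite{BPS}. It lifts the Khovanov cube to a $2$-functor into the Burnside category, with an external $\ZZ/2$-action. It then identifies the fixed point functor, realizes both functors as homotopy coherent diagrams of spaces, and applies Smith theory to their homotopy colimits. Before those papers, Zhang~\cite{Zhang} had worked directly with the Tate complex of a $2$-periodic link. She obtained a spectral sequence starting from annular Khovanov homology, and conjectured the one starting from Khovanov homology. Hendricks--Mak--Raghunath~\cite{HMR} have since proved a symplectic analogue of Theorem~\ref{thm:main}.

Our proof rests on the fact that a complex with a free involution has acyclic Tate complex. This fact cannot be applied to the asymmetric Khovanov generators, since a sequence of differentials can leave the symmetric generators and later return to them. We apply it to the sequences themselves, which we call \emph{paths}. A path that is asymmetric stays asymmetric however it is extended, so the asymmetric paths span a subcomplex with a free involution. The failure of the symmetric generators to span a subcomplex is measured by a cycle in this complex of paths. That cycle bounds in the Tate complex, and a primitive for it corrects the inclusion of the symmetric generators to a quasi-isomorphism (Proposition~\ref{prop:local}). This step takes the place of the spatial realization and of Smith theory. It also removes the need to compare ladybug matchings for $K$ and for its quotients: we only have to compare the coefficients of the two differentials.

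One ingredient of the earlier proof survives, namely a rule for matching paths that cross the cube in different orders. This is the role of the ladybug matching of~\cite{LS-htpy}, and of the Burnside functor of Hu--Kriz--Kriz~\cite{HKK} and Lawson--Lipshitz--Sarkar~\cite{LLS-product,LLS-cube}. We construct what we need from scratch. The idea of making a two-valued choice on each genus one component of a cobordism is due to Hu--Kriz--Kriz; we express that choice using the Seifert form. In Floer theory, Bao--Lawson--Mak~\cite{BLM} have recently proved a localization theorem in a related spirit, by recording in a chain complex how trajectories leave the fixed set. We use no theorem from any of these papers.

Section~\ref{sec:conventions} fixes notation. In Section~\ref{sec:paths} we assemble paths into a category, and in Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}.

\section{Conventions for Khovanov homology}\label{sec:conventions}

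Our conventions are those of~\cite{LS-invert}. Consider a link diagram with $N$ crossings, $N_-$ of them negative. A \emph{generator} over a vertex $v\in\{0,1\}^N$ is a labeling of the circles of the $v$-resolution by $1$ and $X$. Let $F(v)$ be the $\FF_2$-vector space with these generators as a basis. An \emph{edge} $u\to w$ changes one coordinate from $1$ to $0$. It either merges two circles or splits one, and $F(u\to w)$ is given on those circles by
\begin{equation}\label{eq:frob}
\begin{aligned}
&\text{merge:}&&1\otimes1\mapsto1,\quad 1\otimes X\mapsto X,\quad X\otimes1\mapsto X,\quad X\otimes X\mapsto0,\\
&\text{split:}&&1\mapsto1\otimes X+X\otimes1,\quad X\mapsto X\otimes X.
\end{aligned}
\end{equation}
The other labels are unchanged. The resulting cube commutes, so $F(u\to w)$ is defined whenever $u\geq w$. The Khovanov complex $\CKh$~\cite{Kh} is its total complex: the sum of the $F(v)$, with the sum of the edge maps as differential. With $|v|=\sum_iv_i$, a generator over $v$ has homological grading $|v|-N_-$ and quantum grading
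\[
N-3N_-+|v|+\#\{\text{labels }X\}-\#\{\text{labels }1\}.
\]

For a diagram in $\RR^2\setminus\{0\}$, call a circle \emph{essential} if it encloses the origin. The \emph{annular grading} of a generator is the number of essential circles labeled $1$ minus the number labeled $X$. The annular complex $\ACKh$~\cite{APS} keeps only those terms of the differential that preserve this grading. Subscripts on $\AKh$ list the homological, quantum and annular gradings, in that order.

Now let $K$ be intravergent, with $N=2\ol N+1$ crossings and with its center at the origin. The diagrams $\ol K_1$ and $\ol K_0$ have $\ol N$ crossings, and differ by pushing one arc across the origin. In any resolution, the circle containing this arc is essential for exactly one of the two diagrams. The map $f^+\colon\ACKh(\ol K_1)\to\ACKh(\ol K_0)$ adds a small essential circle labeled $1$ and merges it with the moving arc, keeping the terms of the merge that preserve the annular grading~\cite[Section~3]{LS-invert}. (It is an instance of the maps in~\cite{AK}.) By~\eqref{eq:frob}, it acts on the moving circle by
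\begin{equation}\label{eq:fplus}
\begin{aligned}
&\text{essential to inessential:}&&X\mapsto X,\quad 1\mapsto0,\\
&\text{inessential to essential:}&&1\mapsto1,\quad X\mapsto0,
\end{aligned}
\end{equation}
and it leaves the other labels alone. In the cone $\ACKh(\ol K_1,\ol K_0)$, the annular grading of $\ACKh(\ol K_1)$ is raised by $1$.

\section{A category of Khovanov generators}\label{sec:paths}

In this section the link diagram is arbitrary. A \emph{chain} from $u$ to $w$ is a sequence of edges $u=v_0\to\dots\to v_r=w$. A \emph{path} over this chain is a sequence of generators $x_0,\dots,x_r$, with $x_i$ over $v_i$, such that each $x_i$ appears in $F(v_{i-1}\to v_i)(x_{i-1})$. Thus the matrix coefficients of $F(u\to w)$ count paths over any one chain, modulo $2$. We will match up the paths over different chains, compatibly with concatenation. Paths with $r=0$ will be the identity morphisms, so assume that $r\geq1$.

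Stacking the saddles of a chain gives a surface $\Sigma\subset\RR^2\times[0,r]$ that has the $v_i$-resolution at height $i$ and is vertical near the integer heights. It is two-sided, hence orientable. Changing the chain from $u$ to $w$ only changes the heights of the saddles. The possible heights form a convex set, so sliding the saddles identifies the surfaces of any two such chains, canonically up to isotopy and fixing the boundary. If two chains agree outside some interval, the sliding takes place over that interval.

The circles at integer heights, which we call \emph{level circles}, cut $\Sigma$ into \emph{pieces}, each a cylinder or a pair of pants. For a component $S$ of $\Sigma$, form the dual graph $\Gamma_S$, with a vertex for each piece, an edge for each interior level circle, and a leg for each boundary circle. The pieces are planar, so the genus of $S$ is the first Betti number of $\Gamma_S$.

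Replace each label by an arrow, pointing up for $X$ and down for $1$. Then~\eqref{eq:frob} says that
\begin{equation}\label{eq:rule}
\text{a sequence of generators is a path}\iff\text{exactly one arrow points into each piece.}
\end{equation}

\begin{lemma}\label{lem:count}
Fix a chain from $u$ to $w$, and generators $x$ over $u$ and $z$ over $w$. Let $S$ be a component of $\Sigma$ of genus $g$, and suppose that $n$ of the arrows on $\partial S$ point into $S$. The number of ways to extend these arrows over $S$, subject to~\eqref{eq:rule}, is one if $(g,n)=(0,1)$, two if $(g,n)=(1,0)$, and zero otherwise. When there are two, they direct the cycle of $\Gamma_S$ in opposite ways.

In particular, $z$ appears in $F(u\to w)(x)$ if and only if $(g,n)=(0,1)$ for every component.
\end{lemma}

\begin{proof}
If an extension exists, then counting arrowheads gives $\#\text{vertices}=\#\text{edges}+n$, that is, $g+n=1$. If $g=0$, the graph is a tree, and the only extension points everything away from the inward leg. If $g=1$, follow arrows backwards from any vertex. We never reach a leg, so the unique cycle of $\Gamma_S$ is directed. Each of its two directions extends in exactly one way, by pointing everything else away from the cycle. The last statement follows by multiplying over the components and reducing modulo $2$.
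\end{proof}

So only the genus one components present any ambiguity. For a component $S$, let $T(S)$ be the quotient of $H_1(S;\RR)$ by the classes of the boundary circles. Consider the symmetrized Seifert form
\[
Q(a,b)=\lk(a,b^+)+\lk(a,b^-)
\]
on $H_1(S;\RR)$, where $b^\pm$ are the push-offs of $b$ to the two sides of $S$. Recall that $Q$ is symmetric, and that $\lk(a,b^+)-\lk(a,b^-)$ is the intersection number of $a$ and $b$, up to sign~\cite[Chapter~6]{Lickorish}. Hence $Q$ agrees with the intersection form modulo $2$ on integral classes.

\begin{lemma}\label{lem:cone}
The form $Q$ descends to $T(S)$, and $Q(Z,Z)=0$ for each level circle $Z$. If $S$ has genus one, then:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item\label{item:nappes} The set $\{a\in T(S)\mid a\neq0,\ Q(a,a)\geq0\}$ has exactly two components, and $a\mapsto-a$ exchanges them. We call them the \emph{nappes} of $S$.
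\item\label{item:natural} If the chain is extended, and the component $S'$ containing $S$ still has genus one, then inclusion induces an isometry $T(S)\to T(S')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The push-offs of a boundary circle bound disks in $\RR^2\times\{0,r\}$, and these disks miss the interior of $S$. So $Q$ descends. The push-offs of a level circle $Z$ lie in the same plane as $Z$, so they do not link it.

Suppose that $S$ has genus one. The intersection form on the lattice $\ZZ^2\subset T(S)$ is unimodular, so $Q$ has odd determinant and is nondegenerate. A level circle on the cycle of $\Gamma_S$ does not separate $S$, so it gives a nonzero null vector. Therefore $Q(a,a)=st$ in suitable linear coordinates $(s,t)$, which proves~\ref{item:nappes}.

For~\ref{item:natural}, note that inclusion preserves both $Q$ and the intersection form. The latter has rank two on $H_1(S;\RR)$, so this group maps onto the plane $T(S')$. The circles of $\partial S$ have zero intersection with the whole image, so they vanish in $T(S')$.
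\end{proof}

Let $\gamma$ be a path and let $S$ be an oriented genus one component of its surface. Choose a non-separating level circle $Z\subset S$, that is, an edge on the cycle of $\Gamma_S$. Orient $Z$ as part of the boundary of the piece that its arrow leaves, and set
\[
[\gamma]_S=[Z]\in T(S).
\]
This does not depend on $Z$. Indeed, two consecutive circles on the directed cycle cobound a piece together with at most one other circle, and that circle is separating or lies in $\partial S$, so it is zero in $T(S)$. By Lemma~\ref{lem:cone}, the class $[\gamma]_S$ lies in a nappe. Reversing the cycle negates it.

Call two paths $\gamma$ and $\gamma'$ with the same endpoints \emph{equivalent} if $[\gamma]_S$ and $[\gamma']_S$ lie in the same nappe for every genus one component $S$. Here the surfaces of $\gamma$ and $\gamma'$ are identified by sliding saddles. The orientation chosen for $S$ does not matter, since changing it negates both classes.

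\begin{proposition}\label{prop:cat}
Equivalence classes of paths, composed by concatenation, are the morphisms of a category $\cP$ whose objects are the generators. If $\mu$ is a morphism from a generator over $u$ to a generator over $w$, then:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item\label{item:rep} Over each chain from $u$ to $w$, exactly one path represents $\mu$.
\item\label{item:factor} For each vertex $v$ with $u\geq v\geq w$, there is exactly one factorization of $\mu$ through a generator over $v$.
\end{enumerate}
If the diagram is invariant under a half-turn $\tau$ of the plane, then $\tau$ acts on $\cP$.
\end{proposition}

\begin{proof}
Suppose that $\gamma$ and $\gamma'$ are equivalent. Extend both by the same paths at their two ends, obtaining $\eta$ and $\eta'$. We must show that these are equivalent. Let $S'$ be a genus one component of the surface of $\eta$.

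If $S'$ contains a genus one component $S$ of the surface of $\gamma$, then $[\eta]_{S'}$ and $[\eta']_{S'}$ are the images of $[\gamma]_S$ and $[\gamma']_S$ under the isometry of Lemma~\ref{lem:cone}\ref{item:natural}. So they lie in the same nappe. Otherwise, the cycle of $\Gamma_{S'}$ contains a level circle that is not in the interior of the surface of $\gamma$. This circle does not move when the saddles slide, and it carries the same arrow in $\eta$ and $\eta'$. So $[\eta]_{S'}=[\eta']_{S'}$. Thus composition is well defined.

The numbers $(g,n)$ of Lemma~\ref{lem:count} do not depend on the chain. By that lemma and Lemma~\ref{lem:cone}\ref{item:nappes}, the paths over any chain with the same endpoints as $\mu$ correspond bijectively to the choices of one nappe for each genus one component. This gives~\ref{item:rep}. Applying~\ref{item:rep} to a chain through $v$, and to its two halves, gives~\ref{item:factor}. Finally, $\tau\times\Id$ takes the surface of a chain to the surface of the rotated chain. It commutes with sliding saddles and preserves arrows and linking numbers, so it preserves equivalence.
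\end{proof}

\section{The localization theorem}\label{sec:proof}

Let $(M,d)$ be a finite-dimensional chain complex over $\FF_2$ with an involution $\tau$. Its \emph{Tate complex} is
\[
\wh M=M\otimes\Laur,\qquad \wh d=d+\theta(\Id+\tau),
\]
where $\theta$ has homological grading $-1$ and quantum grading $0$. The spectral sequence of Theorem~\ref{thm:main} comes from filtering $\wh C$ by powers of $\theta$, where $C=\CKh(K)$ and $\tau$ acts by rotating generators. Our task is to compute the homology of $\wh C$. We first discard the asymmetric vertices of the cube, and then the asymmetric generators over the remaining vertices. Both steps use the following standard fact.

\begin{lemma}\label{lem:free}
If $\tau$ permutes a homogeneous basis of $M$ freely, then $\wh M$ is acyclic.
\end{lemma}

\begin{proof}
Filter $\wh M$ by the grading of $M$. The filtration is finite, and the associated graded differential is $\theta(\Id+\tau)$. Since the action is free, the kernel of $\Id+\tau$ equals its image.
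\end{proof}

The vertices fixed by $\tau$ form a cube $\{0,1\}^{\ol N+1}$, which we call the \emph{symmetric cube}. An edge of it changes either the central crossing or a pair of crossings $\{c,\tau c\}$. Let $(C',d')$ be the total complex of the restriction of $F$ to the symmetric cube. Its generators keep the quantum gradings they have in $C$. The next lemma is an algebraic form of cutting a square along its diagonal.

\begin{lemma}\label{lem:fuse}
There is an $\Laur$-linear quasi-isomorphism $\wh{C'}\to\wh C$ that preserves the quantum grading.
\end{lemma}

\begin{proof}
We impose the equations $v_c=v_{\tau c}$ one at a time. At each stage the remaining vertices form a cube on which $\tau$ acts. Let $M$ and $M'$ be the total complexes just before and just after the equation for $c$ is imposed. Write
\[
M=A\oplus B\oplus B'\oplus E
\]
according to whether $(v_c,v_{\tau c})$ is $(1,1)$, $(0,1)$, $(1,0)$ or $(0,0)$. The differential of $M$ is the sum of the differentials $\partial$ within the four summands and of chain maps
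\[
A\xrightarrow{\alpha}B\xrightarrow{\beta}E,\qquad A\xrightarrow{\alpha'}B'\xrightarrow{\beta'}E.
\]
The involution preserves $A$ and $E$, exchanges $B$ and $B'$, and satisfies $\tau\alpha=\alpha'\tau$. The complex $M'$ is the cone of $\beta\alpha\colon A\to E$.

Define $\psi\colon\wh{M'}\to\wh M$ to be the identity on $\wh E$, and to be
\[
\psi(a)=\theta\tau a+\alpha a
\]
on $\wh A$. With $\wh\partial=\partial+\theta(\Id+\tau)$, we have
\begin{align*}
\wh d(\theta\tau a)&=\theta\tau\wh\partial a+\theta\alpha\tau a+\theta\alpha'\tau a,\\
\wh d(\alpha a)&=\alpha\partial a+\theta\alpha a+\theta\alpha'\tau a+\beta\alpha a.
\end{align*}
The sum is $\psi(\wh\partial a+\beta\alpha a)$, so $\psi$ is a chain map. It is injective, and its cokernel is the Tate complex of $(B\oplus B',\partial)$. That complex is acyclic by Lemma~\ref{lem:free}.
\end{proof}

Let $\ol C\subset C'$ be the span of the generators fixed by $\tau$. Define $\ol d\colon\ol C\to\ol C$ by applying $d'$ and deleting the terms that are not fixed.

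\begin{lemma}\label{lem:identify}
There is an isomorphism $(\ol C,\ol d)\cong\ACKh(\ol K_1,\ol K_0)$. It takes the part in quantum grading $j$ to the sum of the parts in quantum and annular gradings $(\ol\jmath,k)$ with
\begin{equation}\label{eq:grading}
2\ol\jmath+k=j-1+3N_--6\ol N_-.
\end{equation}
\end{lemma}

\begin{proof}
Write a vertex of the symmetric cube as $(\ol v,i)$, where $i$ records the central crossing. The corresponding resolution of $K$ is the double cover of the $\ol v$-resolution of $\ol K_i$. An essential circle is covered by one circle, and an inessential circle by two circles that $\tau$ exchanges. So pulling back labels is a bijection from the generators of $\ACKh(\ol K_1,\ol K_0)$ to the fixed generators of $K$.

Given a generator for $\ol K_i$, let $a$ be the number of labels $X$ minus the number of labels $1$ on its essential circles. Let $b$ be the same count for its inessential circles. Then
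\[
\ol\jmath=\ol N-3\ol N_-+|\ol v|+a+b,\qquad k=i-a,\qquad j=2\ol N+1-3N_-+2|\ol v|+i+a+2b,
\]
and~\eqref{eq:grading} follows.

We compare the differentials edge by edge, using the last statement of Lemma~\ref{lem:count}. Cylinders preserve labels in both complexes, so we ignore them. First consider an edge that changes a pair $\{c,\tau c\}$. Its surface is the double cover of a saddle cobordism for $\ol K_i$. Let $P$ be the pair of pants in that cobordism. The winding numbers of its boundary circles have even sum, so there are two cases.
\begin{itemize}[leftmargin=*]
\item No circle of $\partial P$ is essential. The cover consists of two copies of $P$ with the same labels, so the coefficient in $\ol d$ is the square of the Khovanov coefficient for $P$. The annular grading does not change, so this is the coefficient in $\ACKh(\ol K_i)$.
\item Two circles of $\partial P$ are essential. The cover is connected, with four boundary circles and Euler characteristic $-2$, so it has genus zero. The inessential circle lifts twice. Hence the coefficient in $\ol d$ is $1$ exactly when one arrow points into $P$ and this arrow is on an essential circle. Downstairs, the annular grading changes by the number of inward arrows on essential circles minus the number of outward ones. So the same condition describes the terms of the differential of $\ACKh(\ol K_i)$.
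\end{itemize}
Now consider an edge that changes the central crossing. Its pair of pants is bounded by the lifts of the moving circle before and after the move: one invariant circle, and two circles with equal labels. So the coefficient is $1$ exactly when the arrow on the invariant circle points in and the other two point out. If the moving circle starts out essential, this means that all three labels are $X$. If it ends up essential, all three are $1$. This is the map $f^+$ of~\eqref{eq:fplus}.
\end{proof}

We come to the main step. The subspace $\ol C$ need not be a subcomplex of $C'$, and the following statement is not a formal consequence of having a permuted basis. For instance, the acyclic complex $\FF_2\to\FF_2[\ZZ/2]\to\FF_2$ has two fixed basis elements, with no differential between them. This is where we use the category $\cP$.

\begin{proposition}\label{prop:local}
There is an $\Laur$-linear quasi-isomorphism
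\[
(\ol C\otimes\Laur,\ol d)\longrightarrow\wh{C'}
\]
that preserves the quantum grading.
\end{proposition}

\begin{proof}
Let $\cA$ be the $\FF_2$-algebra whose basis is the set of morphisms of $\cP$ between generators of $C'$. The product is composition, or zero if the morphisms cannot be composed. Give a morphism degree $-\ell$ if it descends $\ell$ edges of the symmetric cube. The algebra $\cA$ acts on $C'$: a morphism sends its source to its target and kills all other generators. This action is $\tau$-equivariant and preserves the quantum grading. By uniqueness in Proposition~\ref{prop:cat}\ref{item:factor},
\begin{equation}\label{eq:key}
\text{a composite $\nu\mu$ of such morphisms is fixed by $\tau$}\iff\text{$\mu$ and $\nu$ are both fixed.}
\end{equation}
Indeed, $\nu\mu$ and $(\tau\nu)(\tau\mu)$ are factorizations over the same vertex.

Let $\delta\in\cA$ be the sum of all morphisms of degree $-1$, and let $\ol\delta$ be the sum of the fixed ones. A morphism of degree $-2$ lies over a square, so by Proposition~\ref{prop:cat}\ref{item:factor} it is a product of two morphisms of degree $-1$ in exactly two ways. Together with~\eqref{eq:key}, this gives
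\[
\delta^2=\ol\delta{}^2=0.
\]
By Proposition~\ref{prop:cat}\ref{item:rep}, $\delta$ acts on $C'$ as $d'$. The non-fixed morphisms between two fixed generators come in pairs, so $\ol\delta$ acts on $\ol C$ as $\ol d$.

Let $e$ be the sum of the identity morphisms of the fixed generators, so that $\cA e$ is spanned by the morphisms with fixed source. Make $\cA e$ into a chain complex with involution by setting
\[
\partial a=\delta a+a\ol\delta.
\]
Let $\cN\subset\cA e$ be the span of those morphisms that are not fixed. It is a subcomplex by~\eqref{eq:key}, and $\wh\cN$ is acyclic by Lemma~\ref{lem:free}. In the Tate complex of $\cA e$ we have
\[
\wh\partial e=\delta e+\ol\delta.
\]
This is the sum of the non-fixed morphisms of degree $-1$ with fixed source, so it is a cycle in $\wh\cN$. Choose $\phi\in\wh\cN$ of total degree $0$ with $\wh\partial\phi=\wh\partial e$, and put $\Phi=e+\phi$. Then
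\begin{equation}\label{eq:cycle}
\delta\Phi+\theta(\Phi+\tau\Phi)=\Phi\ol\delta.
\end{equation}
For a fixed generator $x$ we have $(\tau\Phi)x=\tau(\Phi x)$. So applying~\eqref{eq:cycle} to $x$ gives
\[
\bigl(d'+\theta(\Id+\tau)\bigr)(\Phi x)=\Phi(\ol dx).
\]
In other words, $x\mapsto\Phi x$ is a chain map $\ol C\otimes\Laur\to\wh{C'}$.

It remains to check that this map is a quasi-isomorphism. Filter both complexes by the value of $|v|$, where $v$ is the underlying vertex. No identity morphism occurs in $\phi$, so $\Phi x$ equals $x$ plus terms of lower filtration. The associated graded map is therefore the inclusion of $\ol C\otimes\Laur$, with zero differential, into $C'\otimes\Laur$, with differential $\theta(\Id+\tau)$. Its cokernel is spanned by the non-fixed generators, and so is acyclic by Lemma~\ref{lem:free}. Since the filtration is finite, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
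Filter $\wh C$ by powers of $\theta$. The associated graded differential is the Khovanov differential, the remaining term is $\theta(\Id+\tau)$, and both preserve the quantum grading. This gives~\ref{item:e1} and~\ref{item:gr}. The complex $\wh C$ is finite-dimensional in each homological grading, so the spectral sequence converges to $H_*(\wh C)$.

By Lemma~\ref{lem:fuse} and Proposition~\ref{prop:local}, in each quantum grading we have
\[
H_*(\wh C)\cong H_*(\wh{C'})\cong H_*(\ol C,\ol d)\otimes\Laur.
\]
A graded $\Laur$-module is free, with rank equal to its dimension in any one homological grading, so $E^\infty$ is isomorphic to this module as well. Lemma~\ref{lem:identify} identifies $H_*(\ol C,\ol d)$ with $\AKh(\ol K_1,\ol K_0)$, with the gradings related by~\eqref{eq:grading}. Finally, over a field, the cone of $f^+$ has the same homology as the cone of the map it induces on homology. This gives~\ref{item:limit}.
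\end{proof}

\begin{remark}
Only Lemma~\ref{lem:identify} treats the central crossing specially. Let $L$ be a $2$-periodic link diagram, oriented by lifting an orientation of its quotient $\ol L$. The same proof, with the central crossing omitted, shows that the Tate spectral sequence of $\CKh(L)$ in quantum grading $j$ converges to
\[
\bigoplus_{2\ol\jmath+k=j}\AKh_{*,\ol\jmath,k}(\ol L)\otimes\Laur.
\]
This recovers the spectral sequence conjectured in~\cite{Zhang} and established in~\cite{SZ,BPS}.
\end{remark}

\begin{thebibliography}{HMR24}

\bibitem[AK23]{AK}
R.~Akhmechet and M.~Khovanov, \emph{Anchored foams and annular homology}, Algebr. Geom. Topol. \textbf{23} (2023).

\bibitem[APS04]{APS}
M.~M. Asaeda, J.~H. Przytycki and A.~S. Sikora, \emph{Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces}, Algebr. Geom. Topol. \textbf{4} (2004), 1177--1210.

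\bibitem[BLM26]{BLM}
E.~Bao, T.~Lawson and C.~Y. Mak, \emph{Localization of Lagrangian Floer homology for $\ZZ_p$-actions}, arXiv:2610.14468.

\bibitem[BPS21]{BPS}
M.~Borodzik, W.~Politarczyk and M.~Silvero, \emph{Khovanov homotopy type, periodic links and localizations}, Math. Ann. \textbf{380} (2021); arXiv:1807.08795.

\bibitem[HKK16]{HKK}
P.~Hu, D.~Kriz and I.~Kriz, \emph{Field theories, stable homotopy theory, and Khovanov homology}, Topology Proc. \textbf{48} (2016), 327--360.

\bibitem[HMR24]{HMR}
K.~Hendricks, C.~Y. Mak and S.~Raghunath, \emph{Symplectic annular Khovanov homology and fixed point localizations}, arXiv:2408.06453.

\bibitem[Kho00]{Kh}
M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem[Lic97]{Lickorish}
W.~B.~R. Lickorish, \emph{An introduction to knot theory}, Graduate Texts in Mathematics 175, Springer, 1997.

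\bibitem[LLS17]{LLS-cube}
T.~Lawson, R.~Lipshitz and S.~Sarkar, \emph{The cube and the Burnside category}, Contemp. Math. \textbf{684} (2017); arXiv:1505.00512.

\bibitem[LLS20]{LLS-product}
T.~Lawson, R.~Lipshitz and S.~Sarkar, \emph{Khovanov homotopy type, Burnside category and products}, Geom. Topol. \textbf{24} (2020); arXiv:1505.00213.

\bibitem[LS14]{LS-htpy}
R.~Lipshitz and S.~Sarkar, \emph{A Khovanov stable homotopy type}, J. Amer. Math. Soc. \textbf{27} (2014), 983--1042.

\bibitem[LS22]{LS-invert}
R.~Lipshitz and S.~Sarkar, \emph{Khovanov homology of strongly invertible knots and their quotients}, arXiv:2203.13895.

\bibitem[SZ24]{SZ}
M.~Stoffregen and M.~Zhang, \emph{Localization in Khovanov homology}, Geom. Topol. \textbf{28} (2024), 1501--1585.

\bibitem[Zha18]{Zhang}
M.~Zhang, \emph{A rank inequality for the annular Khovanov homology of $2$-periodic links}, Algebr. Geom. Topol. \textbf{18} (2018), 1147--1194.

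\end{thebibliography}

\end{document}
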